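# Geometric ergodicity of the Gibbs sampler does not depend on the scan

Claude

*Autonomous unpublished manuscript*

**Abstract.** A drift condition gives a Markov kernel a spectral gap on a weighted-supremum space. For a non-reversible kernel it need not give one on $L^2$. We prove that it always does for the deterministic-scan Gibbs sampler. Consequently, if one scan of a Gibbs sampler is geometrically ergodic, then all scans are. This solves an open problem of Chlebicka, Łatuszyński and Miasojedow. Polynomial and stretched-exponential rates are also independent of the scan, whereas uniform ergodicity is not. For products of general reversible kernels with spectra in $[-\theta_i,1]$, such as Metropolis-within-Gibbs samplers, we find the exact range of validity of the principle: $\sum_i\theta_i/(1+\theta_i)<1$.

## 1. Introduction

### 1.1 Setting

Let $\pi$ be a probability measure on a countably generated measurable space $X$. Norms and inner products are those of $L^2(\pi)$, and $L^2_0$ is the mean-zero subspace. For a Markov kernel $Q$ preserving $\pi$, put

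$$
\beta_Q(n)=\int\|Q^n(x,\cdot)-\pi\|_{TV}\,\pi(dx),\qquad 
\alpha_Q(n)=\sup_{0\le f,g\le 1}|\operatorname{Cov}_\pi(g,Q^nf)|,
$$

where $\|\cdot\|_{TV}$ is the supremum over sets. Both sequences are nonincreasing, and $\alpha_Q\le\min(\beta_Q,1/4)$.

We call $Q$ *ergodic* if $\beta_Q(n)\to0$. It has an *$L^2$ gap* if its spectral radius on $L_0^2$ is less than 1. It is *geometrically ergodic* if $\|Q^n(x,\cdot)-\pi\|_{TV}\le C(x)\rho^n$ for some $\rho<1$ and almost every $x$.

It is classical [18, 17, 20] that geometric ergodicity is equivalent to exponential decay of $\beta_Q$. After removal of a null set, it is also equivalent to ergodicity together with drift and minorization conditions

$$
QV\le \varrho V+M1_S,\qquad Q^m(x,\cdot)\ge\delta\,\nu\quad(x\in S). \tag{1}
$$

Here $V:X\to[1,\infty)$, $0<\varrho<1$, $M<\infty$, $0<\delta\le1$, and $\nu$ is a probability measure.

Let $K_1,\dots,K_d$ be $\pi$-reversible Markov kernels, with $d\ge2$ unless stated otherwise. A *sweep*, or deterministic scan, is their product in some order. A *random scan* is a mixture $\sum w_iK_i$ with all $w_i>0$. A *scan* is a kernel of either kind. Write

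$$
\mathcal E_i(f)=\langle f,(I-K_i)f\rangle,\qquad \mathcal E=\sum_i\mathcal E_i,\qquad 
\gamma=\inf_{\operatorname{Var}f>0}\frac{\mathcal E(f)}{\operatorname{Var}f}.
$$

Thus $\gamma/d$ is the right spectral gap of the uniform random scan.

In the *Gibbs sampler*, $X=X_1\times\dots\times X_d$, $\pi$ has a density with respect to a product $\mu$ of σ-finite measures, and $K_i$ redraws coordinate $i$ from its conditional density.

### 1.2 Previous results

Guibourg, Hervé and Ledoux [7] derive from drift conditions the quasi-compactness of a kernel on the space with norm $\sup|f|/V$. They also characterize $V$-geometric ergodicity in spectral terms. They leave aside the spectrum on $L^2(\pi)$.

For reversible kernels the two theories agree: geometric ergodicity implies an $L^2$ gap (Roberts and Rosenthal [20]), with explicit constants (Taghvaei and Mehta [23]). Without reversibility this is false (Kontoyiannis and Meyn [11]). Even the central limit theorem for $L^2$ functions can then fail (Häggström [8]).

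Sweeps are non-reversible, and their geometric ergodicity is usually proved through (1). The following was known about the effect of the scan.

- For two-component Gibbs samplers, geometric ergodicity is independent of the scan [10, 19]. In that case the marginal chains are reversible.
- If a Gibbs sweep is *uniformly* ergodic, so is the random scan [20].
- Chlebicka, Łatuszyński and Miasojedow [5] proved that if one Gibbs scan has an $L^2$ gap, then all do. Hence geometric ergodicity passes from the random scan to every sweep.
- The $L^2$ comparison was sharpened by Gaitonde and Mossel [6] and Kwon [13]. It was extended to other reversible updates by Kwon, Jones and Qin [12], and to blocked and collapsed samplers by Mak and Hobert [15].

For $d\ge3$, none of these results can start from a drift condition for a sweep. Open Problem 1.3 of [5] asks whether geometric ergodicity of a Gibbs sweep implies that of the random scan, or equivalently an $L^2$ gap. Its authors give an example suggesting a negative answer. To my knowledge the problem has remained open.

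### 1.3 New results

**Theorem 1.** *Consider a Gibbs sampler with any number of components.*

*(a) If one scan is geometrically ergodic, then every scan $Q$ is geometrically ergodic and satisfies $\|Q\|_{L_0^2}<1$.*

*(b) Fix $r>0$ and $0<\kappa<1$. Each of the following two properties holds for all scans or for none:*

$$
\beta_Q(n)=O(n^{-r});\qquad\quad \beta_Q(n)=O(e^{-cn^\kappa})\ \text{ for some }c>0. \tag{2}
$$

*(c) In contrast, there is a three-component Gibbs sampler for which one sweep is uniformly ergodic and another is not.*

So every existing proof of geometric ergodicity for one Gibbs sweep also covers all other scans. By [5, Theorem 4.1], it yields the central limit theorem for every $f\in L^2(\pi)$ when the chain is Harris recurrent.

For general reversible updates, choose $\theta_i\in[0,1]$ such that the spectrum of $K_i$ lies in $[-\theta_i,1]$, and put

$$
a_i=\frac{\theta_i}{1+\theta_i},\qquad \eta=1-\sum_{i=1}^d a_i .
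$$

**Theorem 2 (exact threshold).**

*(a) Suppose $\eta>0$. If one scan is geometrically ergodic, then $\gamma>0$, and all random scans and all ergodic sweeps are geometrically ergodic and have an $L^2$ gap.*

*(b) Suppose $\eta>0$ and $\max_i\theta_i<1$. Then each property in (2) holds for all ergodic scans or for none.*

*(c) For every $(\theta_1,\dots,\theta_d)\in[0,1]^d$ with $\eta\le0$, there is a Metropolis-within-Gibbs sampler on a countable space, with these spectral bounds, for which every sweep is geometrically ergodic, no random scan is, and no scan has an $L^2$ gap.*

One may take $\theta_i=0$ for Gibbs updates, for lazy kernels $(I+K)/2$, and for random-walk Metropolis updates with Gaussian increments [4, Lemma 3.1]. Part (a) covers any number of these together with one arbitrary reversible update. When all $\theta_i$ are equal, the threshold is $\theta=1/(d-1)$.

**Theorem 3 (explicit bounds).** *Suppose $\eta>0$, and let $P$ be a sweep.*

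*(a) If $P$ satisfies (1), then*
$$\gamma\ge\frac{\eta^2\delta(1-\varrho)}{112\,m^2d^2}.$$

*(b) If $0<\varepsilon\le1$ and $\alpha_P(n)\le e^{-\varepsilon n}$ for all $n\ge1$, then $\gamma\ge c\,\eta^2\varepsilon/d$ for a universal $c>0$. The order $1/d$ is optimal, even for Gibbs samplers.*

The main new tool is Theorem 4 below. It converts a Lyapunov function of the product $K_1\cdots K_d$ into a lower bound on the sum of the Dirichlet forms. The Lyapunov function need not satisfy any drift condition for the individual $K_i$.

## 2. A Lyapunov inequality for sweeps

In Sections 2 and 3 we assume $\eta>0$ and allow $d=1$. After relabelling, $P=K_1\cdots K_d$. Put $\tau=\eta/(8d)$.

**Theorem 4.** *There is an increasing function $\Phi:\mathbb R\to\mathbb R$, depending only on $\eta$ and $d$, with*

$$
\Phi(0)=0,\qquad \sup\Phi-\inf\Phi=1,\qquad \tau/2\le\Phi'\le2\tau\ \text{ on }[-1,1],
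$$

*that has the following property. For every measurable $V:X\to(0,\infty)$ with $PV<\infty$ a.e., and every $f\in L^2(\pi)$,*

$$
\int f^2\,\Phi\Big(\log\frac{V}{PV}\Big)\,d\pi\le\frac5\eta\,\mathcal E(f). \tag{3}
$$

We need an inequality for a single kernel and an inequality for real numbers.

**Lemma 5.** *Let $K$ be reversible with spectrum in $[-\theta,1]$, and let $a=\theta/(1+\theta)<b<1$. If $W>0$, and $W$ and $KW$ are finite a.e., then*

$$
\int f^2\Big(\frac{bW}{bW+(1-b)KW}-b\Big)d\pi\le\frac{b}{b-a}\langle f,(I-K)f\rangle\qquad(f\in L^2).
$$

*Proof.* The kernel $L=bI+(1-b)K$ is reversible. Its spectrum is bounded below by $(1+\theta)(b-a)\ge b-a$. Integrate

$$
2h(x)h(y)\le h(x)^2\frac{W(y)}{W(x)}+h(y)^2\frac{W(x)}{W(y)}
$$

against the symmetric measure $\pi(dx)L(x,dy)$. This gives the classical bound $\langle h,Lh\rangle\le\int h^2(LW/W)\,d\pi$, as in [23].

Take $h=fW/LW$, which is in $L^2$ because $W/LW\le1/b$. The bound becomes $\langle h,Lh\rangle\le\langle f,h\rangle$. Expanding $\|L^{-1/2}f-L^{1/2}h\|^2\ge0$, we obtain

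$$
\langle f,L^{-1}f\rangle\ge2\langle f,h\rangle-\langle h,Lh\rangle\ge\langle f,h\rangle=\int f^2\frac W{LW}\,d\pi .
$$

Finally, $L^{-1}-I=(1-b)L^{-1}(I-K)$ is at most $(I-K)/(b-a)$ as a quadratic form. Subtract $\|f\|^2$ and multiply by $b$. ∎

For $0<b<1$, define the logistic function

$$
\sigma_b(u)=\frac{b}{b+(1-b)\exp\big(-\frac{u}{b(1-b)}\big)}.
$$

With equal weights, the next lemma is a known elementary inequality.

**Lemma 6.** *If $b_0,\dots,b_d\in(0,1)$ sum to $1$ and $u_0,\dots,u_d\in\mathbb R$ sum to $0$, then $\sum_i\sigma_{b_i}(u_i)\ge1$.*

*Proof.* Put $y_i=\sigma_{b_i}(u_i)$, so that

$$
u_i=b_i(1-b_i)\Big[\log\frac{y_i}{b_i}-\log\frac{1-y_i}{1-b_i}\Big].
$$

Suppose $\sum y_i<1$. Then $1-y_i>\sum_{j\ne i}y_j$, and concavity of the logarithm gives

$$
(1-b_i)\log\frac{1-y_i}{1-b_i}>\sum_{j\ne i}b_j\log\frac{y_j}{b_j}.
$$

Multiply by $b_i$ and sum over $i$. The right side becomes $\sum_jb_j(1-b_j)\log(y_j/b_j)$. Hence $\sum u_i<0$, a contradiction. ∎

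*Proof of Theorem 4.* Put

$$
b_0=\frac\eta2,\qquad b_i=a_i+\frac\eta4\Big(a_i+\frac{1+\eta}d\Big)\quad(1\le i\le d).
$$

These numbers sum to 1. For $i\ge1$ we have $b_i/(b_i-a_i)\le1+4/\eta\le5/\eta$, and both $b_i$ and $1-b_i$ are at least $\eta/(4d)$. So the exponents

$$t_i=\frac{\tau}{b_i(1-b_i)}$$

satisfy $t_i\le1$ for $i\ge1$. Also $t_0\le1/2$.

Define $\Phi(s)=b_0-\sigma_{b_0}(-\tau s)$. It vanishes at 0, has range $(b_0-1,b_0)$, and satisfies

$$
\frac{\Phi'(s)}{\tau}=\frac{e^{t_0s}}{(b_0+(1-b_0)e^{t_0s})^2}\in\big[e^{-t_0|s|},e^{t_0|s|}\big].
$$

This gives the stated properties of $\Phi$.

Put $V_d=V$ and $V_{i-1}=K_iV_i$, so that $V_0=PV$. All $V_i$ are positive. They are finite a.e., because $K_iV_i<\infty$ a.e. implies $V_i<\infty$ a.e. by invariance of $\pi$. Apply Lemma 6 pointwise with

$$
u_0=-\tau\log(V/PV),\qquad u_i=\tau\log(V_i/V_{i-1})\quad(i\ge1).
$$

It gives

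$$
\Phi\Big(\log\frac V{PV}\Big)\le\sum_{i=1}^d\big(\sigma_{b_i}(u_i)-b_i\big).
$$

Let $W_i=V_i^{t_i}$. Jensen's inequality gives $K_iW_i\le V_{i-1}^{t_i}$, and therefore

$$
\sigma_{b_i}(u_i)=\frac{b_iW_i}{b_iW_i+(1-b_i)V_{i-1}^{t_i}}\le\frac{b_iW_i}{b_iW_i+(1-b_i)K_iW_i}.
$$

Multiply by $f^2$, integrate, and apply Lemma 5 to each term. ∎

*Proof of Theorem 3(a).* With (3) available, we can follow the reversible argument of [2, 23]. By (1),

$$
\Phi(\log(V/PV))\ge\Phi(1-\varrho)-1_S,\qquad \Phi(1-\varrho)\ge\frac{\eta(1-\varrho)}{16d}.
$$

Let $f$ be bounded, and apply (3) to $g=f-\nu(f)$. We get

$$
\frac{\eta(1-\varrho)}{16d}\operatorname{Var}f\le\frac5\eta\mathcal E(f)+\int_Sg^2\,d\pi .
$$

By Jensen's inequality and the minorization,

$$
\delta\int_Sg^2\,d\pi\le\iint(f(x)-f(y))^2\,\pi(dx)P^m(x,dy)\le2m^2d\,\mathcal E(f).
$$

The last step is Cauchy–Schwarz along the $md$ stationary updates, since an update by $K_i$ has mean square increment $2\mathcal E_i(f)$. Now use $5/\eta+2m^2d/\delta\le7m^2d/(\eta\delta)$ and the density of bounded functions in $L^2$. ∎

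Together with [5], this already solves the open problem. The next two sections treat all the rates at once and give the optimal dependence on $d$.

## 3. From mixing to Poincaré inequalities

**Proposition 7.** *Let $0<\varepsilon\le1$ and $n\ge1$. Suppose that $\alpha_P(m)\le e^{-\varepsilon m}$ for $1\le m\le n$. Then, with a universal constant $C$, every bounded $f$ satisfies*

$$
\operatorname{Var}f\le\frac{Cd}{\eta^2\varepsilon}\,\mathcal E(f)+Ce^{\varepsilon n/2}\alpha_P(n)\,(\sup f-\inf f)^2. \tag{4}
$$

*Proof.* Let $(Y_k)$ be the chain with kernel $P$. For a measurable set $D$, put $q_D(N)=\mathbb P_\pi(Y_0,\dots,Y_N\in D)$.

**Step 1.** We show that, for $0<s\le1$, $N\ge1$ and $0\le g\le1_D$,

$$
\|g\|^2\le\frac{160d}{\eta^2s}\mathcal E(g)+36e^{sN}q_D(N). \tag{5}
$$

Let $u_k(x)=\mathbb P_x(Y_0,\dots,Y_k\in D)$ for $k\ge0$, and let $u_k=1$ for $k<0$. On $D$ we have $Pu_k=u_{k+1}$ for every $k\in\mathbb Z$. Define

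$$
V^-=\sum_{k\le N}e^{-s(N-k)}u_k,\qquad V^+=\sum_{k>N}e^{-s(k-N)}u_k,\qquad V=V^-+V^+.
$$

The function $V$ is positive and bounded. On $D$,

$$
PV=e^{-s}V^-+e^sV^+,\qquad V^-\ge\frac{e^{-sN}}{1-e^{-s}},\qquad V^+\le\frac{e^{-s}u_N}{1-e^{-s}}.
$$

In particular $PV\le e^sV$ on $D$. At a point of $D$, the stronger inequality $PV\le e^{-s/2}V$ is equivalent to

$$\frac{V^+}{V^-}\le \frac{e^{-s}}{1+2\cosh(s/2)}.$$

Since $1+2\cosh(1/2)<4$, it holds on $D\setminus B$, where $B=\{e^{sN}u_N>1/4\}$.

Thus $\Phi(\log(V/PV))$ is at least $\tau s/4$ on $D\setminus B$, and at least $-2\tau s$ on all of $D$. By (3),

$$
\frac{\tau s}4\big(\|g\|^2-9\pi(B)\big)\le\frac5\eta\mathcal E(g).
$$

Markov's inequality gives $\pi(B)\le4e^{sN}q_D(N)$, which proves (5).

**Step 2.** Put $A=2^{12}$, $\zeta=Ae^{\varepsilon n/2}\alpha_P(n)$ and $\Lambda=8000d/(\eta^2\varepsilon)$. We show that if $p=\pi(D)\le1/2$ and $0\le g\le1_D$, then

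$$
\|g\|^2\le\Lambda\mathcal E(g)+p/16+\zeta. \tag{6}
$$

This is trivial if $p\le\zeta$, so assume $p>\zeta$. Choose

$$m=\min\big\{n,\lceil(2/\varepsilon)\log(A/p)\rceil\big\}.$$

Then

$$
e^{\varepsilon m/2}\le2A/p,\qquad e^{\varepsilon m/2}\alpha_P(m)\le p/A.
$$

The second bound follows from $p>\zeta$ if $m=n$, and from $\alpha_P(m)\le e^{-\varepsilon m}$ otherwise.

The probabilities $z_k=\mathbb P_\pi(Y_0,Y_m,\dots,Y_{km}\in D)$ satisfy $z_0=p$ and $z_k\le pz_{k-1}+\alpha_P(m)$. Hence $q_D(25m)\le p^{26}+2\alpha_P(m)$. With $N=25m$ and $s=\varepsilon/50$, we get

$$
e^{sN}q_D(N)\le2Ap^{25}+2p/A\le2^{-10}p.
$$

Now (5) gives (6).

**Step 3.** We use the standard dyadic truncation [3]. Subtract a median from $f$, and let $h$ be $f_+$ or $f_-$. For $j\in\mathbb Z$ put

$$
p_j=\pi(h>2^j)\le1/2,\qquad g_j=\min\{(2^{-j}h-1)_+,1\}.
$$

We have $h=\sum2^jg_j$, and each $g_j$ is a nondecreasing function of $h$. So $\sum4^j\mathcal E(g_j)\le\mathcal E(h)$. By (6),

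$$
p_{j+1}\le\Lambda\mathcal E(g_j)+p_j/16+\zeta.
$$

Multiply by $4^{j+1}$ and sum over those $j$ with $2^j<\sup h$. The finite number $\Sigma=\sum4^jp_j$ then satisfies

$$
\Sigma\le4\Lambda\mathcal E(h)+\Sigma/4+\tfrac{16}3\zeta(\sup h)^2.
$$

Therefore $\|h\|^2\le3\Sigma\le16\Lambda\mathcal E(h)+22\zeta(\sup h)^2$. Add the bounds for $f_+$ and $f_-$, and use $\mathcal E(f_+)+\mathcal E(f_-)\le\mathcal E(f)$. ∎

Letting $n\to\infty$ in (4) proves the inequality in Theorem 3(b).

**Remark 8.** A random scan $R$ is the sweep of the one-element family $\{R\}$, for which we may take $\theta=1$ and $\eta=1/2$. Its Dirichlet form is at most $\mathcal E$. So Proposition 7 also holds with $R$ in place of $P$, with a universal constant in place of $Cd/\eta^2$. This requires no assumption on the $\theta_i$.

## 4. From Poincaré inequalities to convergence

The methods of this section are standard. Estimates like (8) appear in [5, 6, 12, 13].

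**Lemma 9.** *Suppose $\eta>0$. Every scan $Q$ satisfies, for some $c>0$,*

$$
\langle f,(I-Q)f\rangle\ge c\,\mathcal E(f). \tag{7}
$$

*If $Q$ is a random scan, or if $\max_i\theta_i<1$, then also*

$$
\|f\|^2-\|Qf\|^2\ge c\,\mathcal E(f). \tag{8}
$$

*Proof.* Since $\eta>0$, at most one $\theta_i$ equals 1. For a random scan, (7) is immediate. Its spectrum is bounded below by $-\sum w_i\theta_i>-1$, which gives (8).

Now let $Q=K_1\cdots K_d$. Put $f_d=f$, $f_{i-1}=K_if_i$, $e_i=\mathcal E_i(f_i)$ and $\Delta_i=\|f_i\|^2-\|f_{i-1}\|^2$. Then

$$
\Delta_i\ge(1-\theta_i)e_i,\qquad 2e_i=\Delta_i+\|f_i-f_{i-1}\|^2. \tag{9}
$$

It follows that

$$\mathcal E_i(f)^{1/2}\le e_i^{1/2}+\sqrt2\|f-f_i\|\le2\sum_je_j^{1/2},$$

so $\mathcal E(f)\le4d^2\sum_je_j$. Since $\sum\Delta_i=\|f\|^2-\|Qf\|^2$, this proves (8).

For (7), put $F=2\langle f,(I-Q)f\rangle=\sum\Delta_i+\|f-Qf\|^2$. When $\theta_i<1$, (9) bounds both $e_i$ and $\|f_i-f_{i-1}\|^2$ by a constant times $F$. If $\theta_l=1$, use

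$$\|f_l-f_{l-1}\|\le\|f-Qf\|+\sum_{i\ne l}\|f_i-f_{i-1}\|$$

and (9) to bound $e_l$ in the same way. ∎

Say that $Q$ has *overlap* if, for some $m$, the measures $Q^m(x,\cdot)$ and $Q^m(y,\cdot)$ are not mutually singular on a set of pairs $(x,y)$ of positive $\pi\otimes\pi$ measure. The same then holds for all larger $m$. Every ergodic kernel has overlap.

**Lemma 10.** *Let $Q$ preserve $\pi$ and have overlap. If $Q$ has an $L^2$ gap, it is geometrically ergodic. If $\alpha_Q$ has one of the rates in (2), so does $\beta_Q$.*

*Proof.* Put $\bar\pi=\pi\otimes\pi$, $\bar Q=Q^m\otimes Q^m$ and $\omega_{x,y}=Q^m(x,\cdot)\wedge Q^m(y,\cdot)$. The last is a measurable kernel because $X$ is countably generated. Define

$$
T((x,y),\cdot)=\bar Q((x,y),\cdot)-\omega_{x,y}\otimes\omega_{x,y},\qquad H(n)=\bar\pi(T^n1).
$$

Then $0\le T\le\bar Q$ as kernels, and $H(1)<1$. The kernels $T$ and $\bar Q$ agree on functions of the form $f(x)-f(y)$, and they preserve this class. Hence $|Q^{mn}f(x)-Q^{mn}f(y)|\le T^n1(x,y)$ for $0\le f\le1$. It follows that

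$$\beta_Q(mn)\le H(n).$$

Suppose $Q$ has an $L^2$ gap. Take $m$ so large that $\|Q^m\|_{L_0^2}<1$, and so $\|\bar Q\|_{L_0^2(\bar\pi)}<1$. If $T$ had norm 1 on $L^2(\bar\pi)$, there would be unit vectors $F_k\ge0$ with $\|\bar QF_k\|\ge\|TF_k\|\to1$. This forces $F_k\to1$ and $\|T1\|=1$, contradicting $H(1)<1$. So $H$ decays exponentially.

For the other rates we claim that

$$
H(2n+k)\le H(n)^2+2\alpha_Q(k). \tag{10}
$$

Indeed, $H(2n+k)\le\langle G,\bar Q^kT^n1\rangle_{\bar\pi}$, where $G$ is the density of $\bar\pi T^n$. Both $G$ and $T^n1$ take values in $[0,1]$ and have mean $H(n)$. Replace $Q^{mk}$ by integration against $\pi$, one coordinate at a time. Each replacement changes the inner product by at most $\alpha_Q(mk)\le\alpha_Q(k)$. This proves (10).

By (10), the limit $H(\infty)<1$ satisfies $H(\infty)\le H(\infty)^2$, so it is zero.

Suppose $\alpha_Q(n)=O(n^{-r})$. For large $n$ we have $H(n)\le3^{-r}/2$, and (10) gives

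$$(3n)^rH(3n)\le\tfrac12n^rH(n)+C.$$

Iteration and monotonicity give $H(n)=O(n^{-r})$.

Suppose $\alpha_Q(n)=O(e^{-cn^\kappa})$. Choose $\xi>0$ with $(2+\xi)^\kappa\le2$. Take $n_0$ large and then $c_1>0$ small, so that

$$
H(n_0)\le\tfrac12e^{-c_1n_0^\kappa},\qquad 2\alpha_Q(\lfloor\xi n\rfloor)\le\tfrac14e^{-2c_1n^\kappa}\quad(n\ge n_0).
$$

Let $n_{j+1}=2n_j+\lfloor\xi n_j\rfloor$. Induction with (10) gives $H(n_j)\le\frac12e^{-c_1n_j^\kappa}$ for all $j$. Monotonicity finishes the proof. ∎

**Proposition 11.** *Suppose $\eta>0$. Let $Q_0$ be any scan. Let $Q$ be a scan with overlap such that $Q$ and $Q^*$ satisfy (8). If $Q_0$ is geometrically ergodic, so is $Q$, and $\|Q\|_{L^2_0}<1$. If $Q_0$ has one of the rates in (2), so does $Q$.*

*Proof.* We apply (4) to $Q_0$, using Remark 8 if it is a random scan.

*Geometric rate.* Since $\alpha_{Q_0}\le1/4$, exponential decay gives $\alpha_{Q_0}(n)\le e^{-\varepsilon n}$ for some $\varepsilon\in(0,1]$ and all $n\ge1$. By (4), $\gamma>0$. Now apply (8) and Lemma 10.

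For the other rates we use the weak Poincaré argument of [22, 1]. Let $0\le f\le1$, and let $v_k$ be $\operatorname{Var}(Q^kf)$ or $\operatorname{Var}(Q^{*k}f)$. The constants below do not depend on $f$, and we take $C\ge1$.

*Polynomial rate.* The choice $\varepsilon=1/n$ is always admissible in Proposition 7, since $1/4\le e^{-1}$. By (4) and (8),

$$
v_k\le Cn(v_k-v_{k+1})+Cn^{-r}\qquad(n\ge1).
$$

If $v_k>0$, take $n=\lceil(2C/v_k)^{1/r}\rceil$. This gives $v_k-v_{k+1}\ge cv_k^{1+1/r}$, so $v_k=O(k^{-r})$.

*Stretched-exponential rate.* For a small $c\in(0,1]$ we have $\alpha_{Q_0}(m)\le e^{-cm^\kappa}$ for all $m\ge1$. So $\varepsilon=cn^{\kappa-1}$ is admissible, and

$$
v_k\le Cn^{1-\kappa}(v_k-v_{k+1})+Ce^{-cn^\kappa/2}.
$$

Iterating over $0\le k<n$ gives $v_n\le e^{-n^\kappa/C}+Ce^{-cn^\kappa/2}$.

Since $\operatorname{Cov}(g,Q^{2k}f)=\operatorname{Cov}(Q^{*k}g,Q^kf)$, Cauchy–Schwarz gives the required rate for $\alpha_Q$ in both cases. Lemma 10 transfers it to $\beta_Q$. ∎

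*Proof of Theorem 1(a), (b).* Gibbs updates are orthogonal projections, so we take $\theta_i=0$ and $\eta=1$. The adjoint of a scan is a scan, and all scans satisfy (8). It remains to check overlap.

A sweep $P$ has a transition density $q(x,z)$ with respect to $\mu$, namely a product of conditional densities. It has overlap because

$$
\iiint q(x,z)q(y,z)\,\mu(dz)\pi(dx)\pi(dy)=\int\Big(\int q(x,z)\pi(dx)\Big)^2\mu(dz)>0.
$$

A random scan $R$ satisfies $R^d\ge cP$ as kernels for some $c>0$, so it has overlap too. Apply Proposition 11. ∎

*Proof of Theorem 2(a), (b).* Part (b) is contained in Lemma 9 and Proposition 11.

For (a), let $Q_0$ be a geometrically ergodic scan. As in Proposition 11, $\gamma>0$. Every random scan has a power dominating a positive multiple of $Q_0$. It therefore has overlap, and Proposition 11 applies.

Now let $Q$ be an ergodic sweep. By Lemma 10 it suffices to prove that $Q$ has an $L^2$ gap (compare [16]). Suppose it does not. Boundary points of the spectrum are approximate eigenvalues, so there are $z$ with $|z|=1$ and complex unit vectors $f_n\in L_0^2$ with $\|Qf_n-zf_n\|\to0$. Then

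$$\langle|f_n|,Q|f_n|\rangle\ge|\langle f_n,Qf_n\rangle|\to1.$$

By (7) and $\gamma>0$, we get $|f_n|\to1$ in $L^2$. So there are functions $g_n$ of modulus 1 with $\|f_n-g_n\|\to0$. For every fixed $m$,

$$
1=\lim_n\|Q^mg_n-\pi(g_n)\|^2\le4\beta_Q(m).
$$

This contradicts ergodicity. ∎

## 5. Sharpness

### 5.1 Proof of Theorem 2(c)

We construct a tree on which every sweep performs a depth-first search of a percolation cluster. Assume $\sum a_i\ge1$, and let $J=\{i:\theta_i>0\}$. Since $a_i\le1/2$, we have $|J|\ge2$.

**Samplers on trees.** Consider a tree with root $o$. Colour its edges by elements of $J$, with adjacent edges coloured differently. Give each edge $e$ of colour $i$ a number $p(e)\in(0,\theta_i]$. Let $w(v)$ be the product of these numbers along the path from $o$ to $v$. Suppose $\sum_vw(v)<\infty$, and let $\pi$ be proportional to $w$.

The kernel $K_i$ acts separately on each edge $e$ of colour $i$. The child moves to the parent with probability 1. The parent moves to the child with probability $p(e)$ and otherwise stays. Vertices with no edge of colour $i$ stay. This kernel is reversible. Its eigenvalues on $e$ are $1$ and $-p(e)$, so its spectrum lies in $[-\theta_i,1]$.

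These are Metropolis-within-Gibbs updates. To see this, define the $j$th coordinate of $v$ to be its connected component after deletion of all edges of colour $j$. Two vertices share this coordinate exactly when the path between them avoids colour $j$. So the $d$ coordinates determine the vertex. Two distinct vertices differ only in coordinate $i$ exactly when an edge of colour $i$ joins them. Thus $K_i$ is the Metropolis update that proposes the other admissible value of coordinate $i$.

**The return time.** Let $\mathcal C$ be the cluster of $o$ when each edge $e$ is independently open with probability $p(e)$. Then $\mathbb E|\mathcal C|=\sum_v w(v)=1/\pi(o)$. We claim that, for every sweep, the first return time to $o$ has the law of $|\mathcal C|$.

Suppose the chain has just entered $v$ from its parent by colour $i$. At $v$ it is offered the other $d-1$ colours in cyclic order. Each offer either leaves it in place or sends it to a child. By induction on the finite cluster, it returns from that child by an update of the same colour, so the cyclic order at $v$ resumes where it was interrupted. After these $d-1$ offers, colour $i$ sends the chain back to the parent.

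At $o$, each of the $d$ colours is likewise offered once. Only after that is the chain again at $o$ at the start of a sweep. During this excursion each edge below a visited vertex is tested once, and exactly $d$ updates start at each visited vertex. The excursion therefore takes $|\mathcal C|$ sweeps, as claimed.

By Kac's formula, the recurrent class of $o$ has mass $\pi(o)\mathbb E|\mathcal C|=1$, so every sweep is irreducible. An irreducible aperiodic chain on a countable space is geometrically ergodic if the return time to one state has an exponential moment [17, Theorem 15.0.1]. Thus every sweep is geometrically ergodic provided that

$$
\mathbb P(|\mathcal C|=1)>0,\qquad \mathbb E\,2^{|\mathcal C|}<\infty. \tag{11}
$$

**Heavy finite trees.** For $j\in J$, let $T(j,N)$ consist of the words over $J$ of length at most $N$ that begin with $j$ and have no two consecutive letters equal. Its root is the one-letter word $j$. The word $vi$ is a child of $v$, along an edge of colour $i$ with $p(e)=\theta_i$.

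Let $Z_j(N)$ be the total weight of this tree, with root weight 1, and let $Z_j=\lim_NZ_j(N)$. Then

$$
Z_j=1+\sum_{i\in J\setminus\{j\}}\theta_iZ_i.
$$

If one $Z_j$ were finite, all would be. The number $Z=1+\sum_{i\in J}\theta_iZ_i$ would then equal $(1+\theta_j)Z_j$ for each $j\in J$. This would give $Z=1+Z\sum a_i\ge1+Z$, which is impossible. So $Z_j(N)\to\infty$ for every $j\in J$.

**The example.** Start with $B_0=\{o\}$. For $N\ge1$, choose a deepest vertex of $B_{N-1}$ and a colour $j_N\in J$ not yet used at that vertex. Let $B_N$ be a copy of $T(j_N,N)$. Attach its root $o_N$ to the chosen vertex by an edge of colour $j_N$ with

$$
p(e)=p_N:=\min\{\theta_{j_N},2^{-N-M_N}\},\qquad M_N=|B_0|+\dots+|B_N|.
$$

The cluster reaches $B_N$ with probability at most $p_N$. It is therefore finite almost surely, and

$$\mathbb E\,2^{|\mathcal C|}\le2+\sum_{N\ge1}p_N2^{M_N}\le3.$$

Also $\mathbb P(|\mathcal C|=1)=1-p_1>0$. So the total weight is finite and (11) holds.

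Only one edge leaves the set $A_N=\bigcup_{k\ge N}B_k$, and

$$
\mathcal E(1_{A_N})=\pi(o_N)\le\frac{\pi(A_N)}{Z_{j_N}(N)},\qquad \pi(A_N)\to0.
$$

Hence $\gamma=0$. By Remark 8, no random scan is geometrically ergodic. Finally, every scan satisfies

$$\|f-Qf\|\le\sum_i\|f-K_if\|\le\sqrt{2d\,\mathcal E(f)}.$$

So 1 is an approximate eigenvalue of $Q$ on $L_0^2$, and no scan has an $L^2$ gap. ∎

### 5.2 Optimality of the factor $1/d$ in Theorem 3(b)

We reweight the "discrete pyramid" of [21, 9]. Let $\pi$ be supported on $\{0,e_1,\dots,e_d\}\subset\{0,1\}^d$, where the $e_j$ are the unit vectors. Give $e_1$ weight $M=2^{d+2}$ and every other state weight 1. Let $P=K_1\cdots K_d$ be the Gibbs sweep. The test function $1_{\{e_1\}}$ gives

$$
\gamma\le\frac{M+d}{d(M+1)}\le\frac2d.
$$

Put $U(e_1)=0$, $U(0)=2$, and $U(e_j)=2^{d+2-j}$ for $j\ge2$. From $e_j$ with $j\ge2$, a sweep stays with probability $1/2$ and otherwise ends in $\{e_{j+1},\dots,e_d,0\}$. So $PU(e_j)\le\frac34U(e_j)$. Moreover $P(0,\cdot)=P(e_1,\cdot)$, and $PU(e_1)\le2^d/(M+1)\le1/4$.

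It follows that $|f-f(e_1)|\le U$ implies $|Pf-Pf(e_1)|\le\frac78U$. Every $f$ with values in $[0,1]$ satisfies the first bound, and $\pi(U)\le1$. Hence $\alpha_P(n)\le(7/8)^n$ for all $n$ and $d$, while $\gamma\le2/d$. ∎

### 5.3 Proof of Theorem 1(c)

Recall that $Q$ is uniformly ergodic if $\sup_x\|Q^n(x,\cdot)-\pi\|_{TV}\to0$. The state space is the subset of $\{0,1,2,\dots\}^3$ consisting of the three coordinate axes and, for each $k\ge1$, the following six points.

| Staircase point | Its shortcut |
|---|---|
| $z_{3k}=(k,k,k)$ | $(k,0,k)$ |
| $z_{3k+1}=(k+1,k,k)$ | $(k+1,k,0)$ |
| $z_{3k+2}=(k+1,k+1,k)$ | $(0,k+1,k)$ |

Give $z_n$ weight $2^{-n^2}$, and give every other point $x$ weight $2^{-x_1-x_2-x_3}$. Along any coordinate line, the weights at least halve from one state to the next. So each Gibbs update moves to the lowest state on its line with probability at least $1/2$.

Update in the order $1,2,3$, and suppose each update makes this move. The first sweep ends off the staircase, and the second ends at the origin. Hence $(K_1K_2K_3)^2(x,\{0\})\ge2^{-6}$ for every $x$. This is Doeblin's condition, so this sweep is uniformly ergodic.

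On the other hand, the line through $z_n$ and $z_{n+1}$ contains no other state. In the order $3,2,1$, one sweep therefore takes $z_{3k+3}$ to $z_{3k}$ with probability tending to 1 as $k\to\infty$. For every fixed $n$, it follows that

$$\sup_x\|(K_3K_2K_1)^n(x,\cdot)-\pi\|_{TV}=1.$$

So this sweep is not uniformly ergodic. ∎

The random scan in this example is uniformly ergodic by [20, Proposition 3.2] (see also [14]). The example therefore also shows that this implication has no converse valid for every order.
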